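\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\diam}{diam}
\newcommand{\hh}{\widehat{h}_f}
\newcommand{\ol}{\overline}
\newcommand{\sep}{\mathrm{sep}}
\newcommand{\C}{\mathbb{C}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{eg}[thm]{Example}
\numberwithin{equation}{section}

\title[The dynamical Lehmer inequality over function fields]{The dynamical Lehmer inequality for inseparable points and transcendental points over function fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The dynamical Lehmer conjecture predicts that a non-preperiodic algebraic point of degree $D$ has canonical height at least $c/D$. We consider a tame rational map over a function field which is neither isotrivial nor postcritically finite. We prove the conjectured inequality, even with the separable degree in place of $D$, for every point outside the separable closure of a field of definition of the map. This covers all inseparable points in characteristic $p$, and all but countably many points over a complex function field. The proof combines differentiation of minimal polynomials, potential theory on the Berkovich line, and a construction of inverse branches at a place with positive Lyapunov exponent.
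\end{abstract}

\maketitle
\tableofcontents
\setcounter{section}{-1}

\section{Introduction}

\subsection{Background in positive characteristic}
Let $K$ be the function field of a smooth projective curve over an algebraically closed field $k$ of characteristic $p\geq0$, and let $h$ be the Weil height on $\mathbb{P}^1(\ol K)$. A rational map $f\in K(z)$ of degree $d\geq2$ has the canonical height
\[
\hh(\alpha):=\lim_{m\to\infty}d^{-m}h(f^m(\alpha)),
\]
where $f^m$ is the $m$-th iterate. The map $f$ is \emph{isotrivial} if it is conjugate over $\ol K$ to an element of $k(z)$. It is \emph{postcritically finite} if all its critical points are preperiodic. The basic result on small values of $\hh$ is due to Baker.

\begin{thm}[{\cite[Theorem 1.6 and Corollary 1.8]{Ba09}}]\label{Baker}
Suppose that $f$ is not isotrivial. Then there is $\varepsilon>0$ such that only finitely many $\alpha\in\mathbb{P}^1(K)$ satisfy $\hh(\alpha)\leq\varepsilon$. A point $\alpha\in\mathbb{P}^1(\ol K)$ is preperiodic if and only if $\hh(\alpha)=0$.
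\end{thm}

The dynamical Lehmer conjecture (\cite[Conjecture 3.25]{Si07}) concerns the dependence on the degree of $\alpha$. Its function field form asks, for non-isotrivial $f$, for a constant $c>0$ such that
\begin{equation}\label{Lehmer}
\hh(\alpha)\geq\frac{c}{[K(\alpha):K]}\qquad\text{for all non-preperiodic }\alpha\in\ol K.
\end{equation}

In characteristic $p$ this problem has been studied mostly for Drinfeld modules, where the inseparable points have needed a treatment of their own. Denis (\cite{De92}) obtained \eqref{Lehmer} up to logarithmic factors for separable points of the Carlitz module. The bounds of Demangos (\cite{Dem18}), which assume many supersingular primes, depend also on the inseparable degree. Bosser and Galateau (\cite{BG19}) solved Lehmer's problem for \emph{purely} inseparable points on Drinfeld modules with a supersingular prime. These arguments rely on the module structure and on lifts of Frobenius, and a general rational map has neither.

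Our purpose is to prove \eqref{Lehmer} for all inseparable points, of arbitrary separable degree, under the following condition on the map.

\begin{defn}
The map $f$ is \emph{tame} if $p=0$, or if $f$ is separable and the Galois closure of $\ol K(z)/\ol K(f(z))$ has degree prime to $p$.
\end{defn}

Every map of degree $d<p$ is tame, and so is $z^d+a$ when $p\nmid d$. We write $[K(\alpha):K]_s$ for the separable degree, that is, for the number of conjugates of $\alpha$.

\begin{thm}\label{intro p}
Let $p>0$, and let $f\in K(z)$ be a tame map of degree at least $2$ which is neither isotrivial nor postcritically finite. There is $c>0$ such that
\[
\hh(\alpha)\geq\frac{c}{[K(\alpha):K]_s}
\]
for every non-preperiodic $\alpha\in\ol K$ which is not separable over $K$.
\end{thm}

The theorem applies, for instance, to $z^d+a$ with $p\nmid d$ and $a\in K\setminus k$. It implies the same statement over a global function field, because extending the constants does not increase separable degrees and does not change the separable closure. The exponent is optimal, and neither isotrivial maps nor Latt\`es maps can be allowed (Examples \ref{sharp} and \ref{necessary}). As consequences we obtain a height gap over the perfect closure of $K$, and new cases of the eventual stability conjecture of Jones and Levy (\cite{JL17}).

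\subsection{Background in characteristic 0}
For $f=z^2$ over $\mathbb{Q}$, inequality \eqref{Lehmer} is Lehmer's problem. Dobrowolski (\cite{Do79}) proved it up to a power of the logarithm of the degree $D$. For certain postcritically finite polynomials over number fields, Habegger and Schmidt (\cite{HS26}) obtained the bound $c/D^2$ by adapting Dimitrov's proof of the Schinzel--Zassenhaus conjecture (\cite{Di19}). Mello (\cite{Me26}) obtained $D^{-1-o(1)}$ for polynomials which lift Frobenius at one prime. Over complex function fields our method gives the following.

\begin{thm}\label{intro 0}
Let $k=\C$, and let $f\in K(z)$ be a non-isotrivial map of degree at least $2$ which is not a flexible Latt\`es map. There is $c>0$ such that \eqref{Lehmer} holds for all $\alpha$ outside a countable subfield of $\ol K$.
\end{thm}

Both theorems are cases of Theorem \ref{MainThm}. If $f$ is defined over a function field $K_0$ and $K$ is a constant field extension of $K_0$, that theorem covers every point outside $K_0^{\sep}$. We do not prove \eqref{Lehmer} for the points of $K_0^{\sep}$.

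Let us indicate the argument for an inseparable point $\alpha$ with $n$ conjugates. Estimates based on the discriminant, as in \cite{Ba09} and \cite{FRL06}, bound the energy of the conjugates with an error of order $(\log n)/n$. We differentiate the \emph{coefficients} of the minimal polynomial instead, and we obtain an error of order $1/n$. (The vanishing of a differential along an inseparable point was used by Kim \cite{Ki97} to bound heights on curves of higher genus.) Suppose now that $n\hh(\alpha)$ is very small, and choose $j$ with $d^j$ comparable to $n$. Then the conjugates of $f^j(\alpha)$ are well distributed, provided that there are many of them. Pulling back by $f^j$, we find that the energy of the conjugates of $\alpha$ is much larger than $1/n$, which is a contradiction.

Section 1 fixes the notation and collects the results which we quote. Section 2 treats Lyapunov exponents and inverse branches. Sections 3 and 4 give the upper and the lower bound for the energy. In Section 5 we deduce the main theorem and its corollaries.

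\section{Preliminaries}

\subsection{Notations}
The following symbols are used throughout.

\begin{itemize}
\setlength{\leftskip}{1.0cm}
\item[$k_0\subset k$:] algebraically closed fields of characteristic $p\geq0$, possibly equal.
\item[$B=$] a smooth connected projective curve over $k_0$.
\item[$K_0,\ K=$] the function fields $k_0(B)$ and $k(B)$.
\item[$K_0^{\sep}=$] the separable closure of $K_0$ in a fixed algebraic closure $\ol K$.
\item[$|\cdot|_v=$] the absolute value $\exp(-\ord_v(\cdot))$ at a place $v\in B(k)$.
\item[$\C_v=$] the completion of an algebraic closure of $K_v$, with a fixed embedding of $\ol K$.
\item[$\mathsf{A}^1_v,\ \mathsf{P}^1_v=$] the Berkovich affine and projective lines over $\C_v$. The seminorm of a point $x\in\mathsf{A}^1_v$ is written $|\cdot|_x$.
\item[$\zeta(a,r)=$] the point of $\mathsf{A}^1_v$ attached to the closed disc with center $a$ and radius $r$.
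\item[$\diam x=$] $\inf_{a\in\C_v}|z-a|_x$.
\item[$\mathsf{H}_v=$] $\{x\in\mathsf{A}^1_v\mid\diam x>0\}=\mathsf{P}^1_v\setminus\mathbb{P}^1(\C_v)$, with its path metric.
\item[$D(a,r)=$] the open disc $\{y\in\C_v\mid |y-a|_v<r\}$.
\item[$\mathsf{D}(a,r)=$] the open set $\{x\in\mathsf{A}^1_v\mid |z-a|_x<r\}$.
\item[${[x,y]}=$] the Hsia kernel on $\mathsf{A}^1_v$, so that $[\zeta(a,r),\zeta(b,s)]=\max\{|a-b|_v,r,s\}$.
\end{itemize}

When $p=0$, every positive integer is regarded as prime to $p$. Until the end of the proof of Theorem \ref{MainThm}, we fix a tame map $f\in K_0(z)$ of degree $d\geq2$ which is neither isotrivial nor postcritically finite.

\subsection{Normalization of the map}\label{normalization}
Let $E$ be the Galois closure of $K_0(z)/K_0(f(z))$. The algebraic closure $K_0'$ of $K_0$ in $E$ is finite and separable over $K_0$. Replacing $K_0$ and $K$ by $K_0'$ and $KK_0'$ multiplies heights by a constant, does not increase separable degrees, and does not change $K_0^{\sep}$. So we may assume that $E$ is regular over $K_0$. By tameness, the group $\mathcal{G}:=\operatorname{Gal}(E/K_0(f(z)))$ then has order prime to $p$.

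By Theorem \ref{Baker}, the orbit of a critical point is either finite or has heights tending to infinity. Hence some point of the infinite set $k_0$ lies in no such orbit. After a change of coordinate, we may assume that $\infty\neq f^m(c)$ for all critical points $c$ and all $m\geq0$. We put
\[
\Sigma:=\bigcup_{m\geq0}f^{-m}(\infty).
\]
Then $f^{-1}(\Sigma)\subset\Sigma$, and $f^{-m}(\infty)$ consists of $d^m$ distinct points.

We write $f(z)=F_1(z,1)/F_2(z,1)$, where $F=(F_1,F_2)$ is a pair of coprime forms of degree $d$ over $K_0$. If $p>0$, we choose $t\in K_0\setminus K_0^p$ and put $\partial:=d/dt$. This is a derivation of $K$ with kernel $K^p$. We fix a finite set $S\subset B(k_0)$ such that, at every place $v\notin S$,
\begin{itemize}
\item $F$ has integral coefficients and unit resultant;
\item if $p>0$, the derivation $\partial$ preserves the valuation ring.
\end{itemize}

\begin{lem}\label{tame}
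\begin{enumerate}
\item Let $L\subset\ol K$ be a field containing $K_0$, and let $\alpha\in\ol K$ satisfy $f(\alpha)\in\mathbb{P}^1(L)$. Then $\alpha$ is separable algebraic over $L$.
\item Let $v\in S$, and let $\pi\in K_0$ be a uniformizer at $v$. Every point of $\Sigma\setminus\{\infty\}$ lies in $k_0((\pi^{1/m}))\subset\C_v$ for some $m$ prime to $p$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) An inseparable root of a polynomial over $L$ has multiplicity divisible by $p$. The ramification indices of $f$ divide $\#\mathcal{G}$, so this does not occur.

(2) Suppose that $b\in\mathbb{P}^1(L)$ is not a critical value. The fiber over $b$ of the Galois covering given by $E$ is a $\mathcal{G}$-torsor over $L$. Thus $f^{-1}(b)$ splits over a Galois extension of $L$ of degree prime to $p$. It follows that each point of $\Sigma$ is defined over a tower of such extensions of $K_0$. Finally, the only extension of $k_0((\pi))$ of a degree $m$ prime to $p$ is $k_0((\pi^{1/m}))$.
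\end{proof}

\subsection{Potential theory}
For each place $v$ we put
\[
G_v(z):=\lim_{m\to\infty}d^{-m}\log\|F^m(z,1)\|_v,\qquad
\kappa_v:=\frac{\log|\Res F|_v}{d(d-1)},
\]
where $\|\cdot\|_v$ is the maximum norm. The function $u_v:=G_v-\log^+|z|$ extends continuously to $\mathsf{P}^1_v$. For $v\notin S$ we have $u_v=0$ and $\kappa_v=0$, and the product formula gives $\sum_v\kappa_v=0$.

For a non-empty finite set $T\subset\ol K$ which is stable under $\Aut(\ol K/K)$, we write $\hh(T)$ and $G_v(T)$ for the means of $\hh$ and $G_v$ over $T$. Then
\begin{equation}\label{localglobal}
\hh(T)=\sum_vG_v(T).
\end{equation}
The Arakelov--Green function is
\[
g_v(x,y):=-\log[x,y]+G_v(x)+G_v(y)-\kappa_v\qquad(x,y\in\mathsf{A}^1_v).
\]

A \emph{test function} is a continuous function $\varphi$ on $\mathsf{P}^1_v$ which factors through the retraction to a finite subtree of $\mathsf{H}_v$ and is piecewise affine on this tree. Its Dirichlet energy $\mathcal{D}(\varphi)$ is the integral of the square of its slope. Clearly $\mathcal{D}(\max\{\varphi,\psi\})\leq\mathcal{D}(\varphi)+\mathcal{D}(\psi)$.

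\begin{eg}\label{tent}
For $a\in\C_v$ and $R,s>0$, the test function
\[
\tau_{a,R,s}(x):=\min\Bigl\{s,\ \log^+\frac{R}{|z-a|_x}\Bigr\}
\]
vanishes outside $\mathsf{D}(a,R)$ and equals $s$ where $|z-a|_x\leq Re^{-s}$. It satisfies $\mathcal{D}(\tau_{a,R,s})=s$.
\end{eg}

We use the following properties of the equilibrium measure $\mu_v$ of $f$, which is a Radon probability measure on $\mathsf{P}^1_v$. Part (1) is proved in \cite{FRL10}. For the other parts, see \cite[Chapters 5 and 8--10]{BR10} and \cite[\S4]{FRL06}.

\begin{thm}\label{potential}
\begin{enumerate}
\item The measure $\mu_v$ is $f$-invariant and ergodic, and it has no atom in $\mathbb{P}^1(\C_v)$. If $a\in\mathbb{P}^1(\C_v)$ has infinite backward orbit, then $d^{-m}(f^m)^*\delta_a$ converges weakly to $\mu_v$.
\item We have $\int g_v(x,y)\,d\mu_v(y)=0$ for every $x\in\mathsf{A}^1_v$.
\item Let $\nu$ be a probability measure with finite support in $\mathsf{H}_v$. Its energy $I_v(\nu):=\iint g_v\,d\nu\,d\nu$ is non-negative, and every test function $\varphi$ satisfies
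\[
\Bigl|\int\varphi\,d\nu-\int\varphi\,d\mu_v\Bigr|^2\leq\mathcal{D}(\varphi)\,I_v(\nu).
\]
\item The test functions are uniformly dense in the continuous functions on $\mathsf{P}^1_v$. If $\varphi$ is a test function, then so is $\varphi\circ f$, and $\mathcal{D}(\varphi\circ f)=d\,\mathcal{D}(\varphi)$.
\end{enumerate}
\end{thm}

\begin{lem}\label{mass}
If $D(a,r)\cap\Sigma=\emptyset$, then $\mu_v(\mathsf{D}(a,r))=0$. If $f^i$ is injective on $D(a,r)$, then $\mu_v(\mathsf{D}(a,r))\leq d^{-i}$.
\end{lem}

\begin{proof}
Since $\mathsf{D}(a,r)$ is open, Theorem \ref{potential} (1) gives
\[
\mu_v(\mathsf{D}(a,r))\leq\liminf_{m\to\infty}d^{-m}\#\bigl(D(a,r)\cap f^{-m}(\infty)\bigr).
\]
In the first case the intersection is empty. In the second case $f^i$ injects it into $f^{-(m-i)}(\infty)$.
\end{proof}

\section{Lyapunov exponents and inverse branches}

In this section we choose the place at which the energy will be bounded from below. We also explain how inverse branches of $f$ are continued over discs.

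\subsection{A place with positive Lyapunov exponent}
The next proposition combines two known facts. One is the formula of DeMarco (\cite{DeM03}) and Okuyama (\cite{Ok12}) for the Lyapunov exponent. The other is the relation between positive exponents and classical points (see \cite{Ok12} and \cite{FRL25}). We include the short proof.

\begin{prop}\label{place}
There is a place $w\in S$ such that $\mu_w(\mathsf{H}_w)=0$.
\end{prop}

\begin{proof}
For a non-constant rational function $\phi$, let
\[
\phi^\#:=|\phi'|\,\frac{\max\{1,|z|\}^2}{\max\{1,|\phi|\}^2}
\]
be its spherical derivative, which obeys the chain rule. Since $\infty$ is not critical, the polynomial $W(z):=f'(z)F_2(z,1)^2$ has degree $2d-2$. Write $W=a\prod_c(z-c)$, where $c$ runs over the critical points with multiplicities. From $\log\|F(z,1)\|_v=dG_v-u_v\circ f$ we get
\begin{align*}
\log f^\#&=\log|W|-(2d-2)G_v+2(u_v\circ f-u_v)\\
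&=\log|a|_v+\sum_c\bigl(G_v(c)-\kappa_v-g_v(c,\cdot)\bigr)+2(u_v\circ f-u_v).
\end{align*}
By Theorem \ref{potential} (1) and (2), this function is $\mu_v$-integrable, with integral
\[
\chi_v=\log|a|_v+\sum_c\bigl(G_v(c)-\kappa_v\bigr).
\]
Thus $\sum_v\chi_v=\sum_c\hh(c)$, and this is positive by Theorem \ref{Baker}. For $v\notin S$, the number $\chi_v$ is the logarithm of the Gauss norm of $W$, so $\chi_v\leq0$. Hence $\chi_w>0$ for some $w\in S$.

By Birkhoff's ergodic theorem, $(f^m)^\#(x)\to\infty$ for $\mu_w$-almost every $x$. On the other hand, $\phi'/\phi$ is an integral linear combination of functions $1/(z-b)$. So at a point $x\in\mathsf{H}_w$ every $\phi$ satisfies
\[
\phi^\#(x)\leq|\phi'/\phi|_x\max\{1,|z|_x\}^2\leq\frac{\max\{1,|z|_x\}^2}{\diam x}.
\]
Therefore $\mu_w(\mathsf{H}_w)=0$.
\end{proof}

We fix such a place $w$ from now on.

\subsection{Inverse branches}
Let $\mathcal{C}\subset\C_w$ be the finite set consisting of the critical values of $f$, together with $f(\infty)$ if this point is finite.

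\begin{defn}
An \emph{inverse branch of order $i$} on $D(\beta,r)$ is a convergent power series $\psi:D(\beta,r)\to\C_w$ such that $f^i\circ\psi$ is the identity.
\end{defn}

\begin{lem}\label{branch}
Let $\psi$ be an inverse branch of order $i$ on $D(\beta,r)$, and put $\lambda:=|\psi'(\beta)|_w$.
\begin{enumerate}
\item For $0<s\leq r$, the map $\psi$ is a bijection from $D(\beta,s)$ onto $D(\psi(\beta),\lambda s)$. It sends points of $\Sigma$ to points of $\Sigma$, and $\mu_w(\mathsf{D}(\psi(\beta),\lambda r))\leq d^{-i}$.
\item Suppose that the image of $\psi$ does not meet $\mathcal{C}$. Then for each $y\in f^{-1}(\psi(\beta))$ there is an inverse branch of order $i+1$ on $D(\beta,r)$ which sends $\beta$ to $y$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) The series $\psi-\psi(\beta)$ has exactly one zero, and this zero is simple. Its Newton polygon gives the first assertion. The others follow from $f^{-1}(\Sigma)\subset\Sigma$ and Lemma \ref{mass}.

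(2) Pull back the Galois covering given by $E$ along $\psi$. The result is a finite \'etale $\mathcal{G}$-torsor over the disc. A finite \'etale Galois covering of a disc over $\C_w$ is trivial if its degree is prime to the residue characteristic (\cite[Theorem 6.3.2]{Be93}). Hence $\psi$ has an analytic lift through $f$ which sends $\beta$ to $y$. The lift has no pole, because $\psi$ omits the value $f(\infty)$.
\end{proof}

\section{Derivatives of minimal polynomials and an upper bound for the energy}

In this section we use the hypothesis on the points. It is convenient to allow unions of several Galois orbits.

\begin{defn}
A non-empty finite set $T\subset\ol K$ is \emph{admissible} if it is stable under $\Aut(\ol K/K)$, all its elements have the same inseparable degree $q$ over $K$, and one of the following holds:
\begin{itemize}
\item[(a)] $q>1$;
\item[(b)] no element of $T$ is algebraic over $K_0$.
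\end{itemize}
\end{defn}

The extension $K/K_0$ is regular, so irreducible polynomials over $K_0$ stay irreducible over $K$. Hence the conjugates over $K$ of any $\alpha\in\ol K\setminus K_0^{\sep}$ form an admissible set. By Lemma \ref{tame} (1), if $T$ is admissible then so is $f(T)$, with the same $q$ and in the same case (a) or (b).

Let $T$ be admissible with $n$ elements, and put
\[
P(z):=\prod_{\alpha\in T}(z-\alpha)^q\in K[z].
\]
This is a product of distinct monic irreducible polynomials. For $v\in S$ we fix a uniformizer $\pi\in K_0$. We put $c_v:=\log^+|\partial\pi/\pi|_v$ if $p>0$, and $c_v:=0$ if $p=0$. The constant
\[
C_1:=\sum_{v\in S}c_v
\]
does not depend on $T$.

\begin{lem}\label{auxiliary}
There is a polynomial $Q\in K[z]$ without zeros in $T$ such that
\begin{equation}\label{atS}
|Q|_{\zeta(b,r)}\leq e^{c_v}|P|_{\zeta(b,r)}\qquad\text{for all }v\in S,\ b\in\Sigma\setminus\{\infty\},\ r>0,
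\end{equation}
and
\begin{equation}\label{offS}
\frac{1}{n^2q}\sum_{v\notin S}\sum_{\alpha\in T}\log|Q(\alpha)|_v\leq2\sum_{v\notin S}G_v(T).
\end{equation}
\end{lem}

\begin{proof}
For $v\in S$, let $M_v\subset\C_v$ be the union of the fields $k((\pi^{1/m}))$ with $m$ prime to $p$. By Lemma \ref{tame} (2), for $b\in\Sigma\setminus\{\infty\}$ we can write
\[
P(z+b)=\sum_la_lz^l\quad\text{with }a_l\in M_v,\qquad |P|_{\zeta(b,r)}=\max_l|a_l|_vr^l.
\]
For $v\notin S$, the Gauss norm of $P$ satisfies $\log\|P\|_v=nq\,G_v(T)$.

\emph{Case} (a). Let $Q:=\partial P$, where $\partial$ acts on the coefficients. Each irreducible factor $P_1$ of $P$ lies in $K[z^p]$ and is not a $p$-th power. Thus $\partial P_1$ is non-zero, and its degree is smaller than that of $P_1$. By the Leibniz rule, $Q$ has no zero in $T$.

The derivation $\partial$ extends to $M_v$ as $(\partial\pi/\pi)\cdot\pi\frac{d}{d\pi}$. The operator $\pi\frac{d}{d\pi}$ multiplies each monomial $\pi^{l/m}$ by an element of $\mathbb{F}_p$. Hence $|\partial y|_v\leq e^{c_v}|y|_v$ for all $y\in M_v$. Write $P(z)=P_0(z^p)$. Then $P(z+b)=P_0(z^p+b^p)$ and $\partial(b^p)=0$, so
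\[
Q(z+b)=\sum_l(\partial a_l)z^l.
\]
This proves \eqref{atS}.

For $v\notin S$, choose $y\in K^\times$ with $\|yP\|_v=1$. The polynomial $\partial(yP)$ has $v$-integral coefficients, and its value at $\alpha\in T$ is $yQ(\alpha)$. Therefore
\[
|Q(\alpha)|_v\leq\|P\|_v\max\{1,|\alpha|_v\}^{nq},
\]
which gives \eqref{offS}.

\emph{Case} (b). The group $\Aut(k/k_0)$ acts on $K$ and fixes $K_0$. It permutes the places and fixes those in $S$. The fields $k$ and $k_0((\pi))$ are linearly disjoint over $k_0$, so $K\cap k_0((\pi))=K_0$. Hence each element of $K\setminus K_0$ has a Laurent coefficient which is transcendental over $k_0$, and its orbit is infinite. In particular, every irreducible factor of $P$ has an infinite orbit.

A finite set whose elements all have infinite orbits can be moved off itself (Neumann's lemma, \cite[Lemma 2.3]{Ne76}). So there is $\sigma\in\Aut(k/k_0)$ such that $Q:=\sigma P$ is coprime to $P$.

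For $v\in S$, let $\sigma$ act on $M_v$ through the coefficients. This action is isometric, and it fixes $b$ by Lemma \ref{tame} (2). Thus $Q(z+b)=\sum_l\sigma(a_l)z^l$, and \eqref{atS} follows. Finally, we have $|Q(\alpha)|_v\leq\|Q\|_v\max\{1,|\alpha|_v\}^{nq}$ and
\[
\sum_{v\notin S}\log\|Q\|_v=\sum_{v\notin S}\log\|P\|_v.
\]
This gives \eqref{offS}.
\end{proof}

For $v\in S$ and $\alpha\in T$, we put
\[
\rho_v(\alpha):=\inf_{b\in\Sigma\setminus\{\infty\}}|\alpha-b|_v,\qquad
\zeta_v(\alpha):=\zeta(\alpha,\rho_v(\alpha)).
\]
Apply \eqref{atS} with $r=|\alpha-b|_v$, so that $\zeta(b,r)=\zeta(\alpha,r)$, and let $r$ tend to $\rho_v(\alpha)$. We obtain
\begin{equation}\label{pointwise}
0<|Q(\alpha)|_v\leq e^{c_v}\prod_{\alpha'\in T}\max\{|\alpha-\alpha'|_v,\rho_v(\alpha)\}^q
\leq e^{c_v}\prod_{\alpha'\in T}[\zeta_v(\alpha),\zeta_v(\alpha')]^q.
\end{equation}
The factor with $\alpha'=\alpha$ shows that $\rho_v(\alpha)>0$. So the measure
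\[
\nu_{T,v}:=\frac1n\sum_{\alpha\in T}\delta_{\zeta_v(\alpha)}
\]
is supported in $\mathsf{H}_v$. We write $I_v(T):=I_v(\nu_{T,v})$.

\begin{lem}\label{retraction}
For $v\in S$, $\alpha\in T$ and $m\geq0$, we have
\[
G_v(\zeta_v(\alpha))=G_v(\alpha),\qquad
|z-f^m(\alpha)|_{f^m(\zeta_v(\alpha))}\leq\rho_v(f^m(\alpha)).
\]
\end{lem}

\begin{proof}
The disc $U:=D(\alpha,\rho_v(\alpha))$ does not meet $\Sigma$. By Lemma \ref{mass}, $\mu_v$-almost every $y$ lies outside $\mathsf{D}(\alpha,\rho_v(\alpha))$, and every such $y$ satisfies $[\alpha,y]=[\zeta_v(\alpha),y]$. The first formula follows by applying Theorem \ref{potential} (2) to $\alpha$ and to $\zeta_v(\alpha)$.

Since $f^{-m}(\Sigma)\subset\Sigma$, the map $f^m$ has no pole in $U$, and $f^m(U)$ is a disc which does not meet $\Sigma$. Hence $|f^m-f^m(\alpha)|\leq\rho_v(f^m(\alpha))$ on $U$. By continuity the same bound holds at the boundary point $\zeta_v(\alpha)$, which is the second formula.
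\end{proof}

\begin{prop}\label{upper}
Every admissible set $T$ satisfies
\[
I_w(T)\leq\sum_{v\in S}I_v(T)\leq2\hh(T)+\frac{C_1}{\#T}.
\]
\end{prop}

\begin{proof}
The first inequality holds because energies are non-negative. For $v\in S$, inequality \eqref{pointwise} and Lemma \ref{retraction} give
\begin{align*}
\frac1{n^2q}\sum_{\alpha\in T}\log|Q(\alpha)|_v
&\leq\frac{c_v}{nq}+\frac1{n^2}\sum_{\alpha,\alpha'\in T}\log[\zeta_v(\alpha),\zeta_v(\alpha')]\\
&=\frac{c_v}{nq}-I_v(T)+2G_v(T)-\kappa_v.
\end{align*}
We sum over $v\in S$ and add \eqref{offS}. The left side becomes $0$, by the product formula for $\prod_{\alpha\in T}Q(\alpha)^q=\Res(P,Q)\in K^\times$. The assertion now follows from \eqref{localglobal} and $\sum_{v\in S}\kappa_v=0$.
\end{proof}

\section{A lower bound for the energy of sets of small height}

In this section we work at the place $w$ and omit it from the notation. We construct inverse branches by discarding those which meet a critical value, as in the work of Lyubich (\cite{Ly83}) and Freire, Lopes and Ma\~n\'e (\cite{FLM83}). We also use the shrinking neighborhoods of Przytycki (\cite{Pr98}). What we have to show is that the given finite set is not concentrated on the discarded branches.

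\begin{prop}\label{key}
There are an integer $N\geq2$ and a number $0<\eta\leq1$ with the following property. Let $T$ be an admissible set with $n$ elements, let $j$ be the integer such that
\[
2n\leq d^j<2dn,
\]
and put $T':=f^j(T)$. Suppose that all fibers of $f^j:T\to T'$ have the same cardinality, and that $\#T'\geq N$. Then $\hh(T')\geq\eta$.
\end{prop}

\begin{proof}
\emph{Step 1: the constants.} Put
\[
C_2:=2+2dC_1,\qquad\Lambda:=4C_2+1.
\]
Choose an integer $L\geq2$ such that
\begin{equation}\label{choiceL}
\#\mathcal{C}\cdot\sum_{i\geq L}\Bigl(d^{-i}+i\,d^{-i/2}\sqrt{C_2}\Bigr)\leq\frac14 ,
\end{equation}
and let $Z$ be the finite set $\C_w\cap\bigcup_{0\leq i<L}f^i(\mathcal{C})$. For $r>0$ consider the open set
\[
O:=\bigl\{x\in\mathsf{A}^1\ \big|\ \diam x<re^{-\Lambda-1},\ \ |z-y|_x>r\text{ for all }y\in Z\bigr\}.
\]
By Proposition \ref{place} and Theorem \ref{potential} (1), the measure $\mu$ is carried by $\C_w$ and has no atoms. So $\mu(O)\to1$ as $r\to0$. We fix $r$ such that $\mu(O)>7/8$.

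By the regularity of $\mu$ and Theorem \ref{potential} (4), there is a test function $\varphi\leq\mathbf{1}_O$ with $\int\varphi\,d\mu\geq7/8$. We choose $N\geq2$ and $0<\eta\leq1$ such that
\begin{equation}\label{choiceN}
\mathcal{D}(\varphi)\Bigl(2\eta+\frac{C_1}{N}\Bigr)\leq\frac1{64}.
\end{equation}
None of these choices depends on $T$.

Now let $T$ be as in the statement, and suppose that $\hh(T')<\eta$. Since $\hh(T')=d^j\hh(T)$, Proposition \ref{upper} gives
\begin{equation}\label{C2}
d^jI(T)\leq2\eta+2dC_1\leq C_2.
\end{equation}
We shall contradict this inequality.

\emph{Step 2: the position of $T'$.} We apply Proposition \ref{upper} to the admissible set $T'$. By \eqref{choiceN} and Theorem \ref{potential} (3),
\[
\nu_{T'}(O)\geq\int\varphi\,d\nu_{T'}\geq\frac78-\frac18=\frac34 .
\]
The fibers of $T\to T'$ have equal size, so the set
\[
T_1:=\{\alpha\in T\mid\zeta(f^j(\alpha))\in O\}
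\]
has at least $3n/4$ elements. For $\alpha\in T_1$ and $\beta=f^j(\alpha)$, the definition of $O$ gives
\begin{equation}\label{position}
D(\beta,r)\cap Z=\emptyset,\qquad D(\beta,re^{-\Lambda-1})\cap\Sigma\neq\emptyset .
\end{equation}

\emph{Step 3: pulling back.} Define radii by
\[
r_i:=r\quad(0\leq i\leq L),\qquad r_{i+1}:=r_ie^{-1/i^2}\quad(i\geq L).
\]
Since $L\geq2$, we have $r_i\geq r/e$ for all $i$.

Let $\alpha\in T_1$ and $\beta=f^j(\alpha)$. We try to construct inverse branches $\psi_i$ of order $i$ on $D(\beta,r_i)$, with $\psi_i(\beta)=f^{j-i}(\alpha)$, for $i=0,\dots,j$. Let $\psi_0$ be the identity. Suppose that $\psi_i$ has been constructed and that $i<j$. If $\psi_i(D(\beta,r_{i+1}))$ does not meet $\mathcal{C}$, then Lemma \ref{branch} (2) provides $\psi_{i+1}$. Otherwise this disc contains some $\gamma\in\mathcal{C}$. In that case we stop, and we say that $\alpha$ is \emph{blocked at $(i,\gamma)$}.

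If $\alpha$ is blocked at $(i,\gamma)$, then $f^i(\gamma)\in D(\beta,r)$. By \eqref{position}, this forces $i\geq L$.

Fix $L\leq i<j$ and $\gamma\in\mathcal{C}$, and put $s:=1/i^2$. Let $n_{i,\gamma}$ be the number of points blocked at $(i,\gamma)$, and assume that it is positive. For each such point $\alpha$, Lemma \ref{branch} (1) gives a radius $R_\alpha$ such that
\begin{gather*}
\psi_i(D(\beta,r_i))=D(\gamma,R_\alpha),\qquad
\psi_i(D(\beta,r_{i+1}))=D(\gamma,R_\alpha e^{-s}),\\
\mu(\mathsf{D}(\gamma,R_\alpha))\leq d^{-i}.
\end{gather*}
The smaller disc contains $f^{j-i}(\alpha)$. By \eqref{position} it also contains a point of $\Sigma$, so $\rho(f^{j-i}(\alpha))<R_\alpha e^{-s}$. Lemma \ref{retraction} then shows that
\[
f^{j-i}(\zeta(\alpha))\in\mathsf{D}(\gamma,R_\alpha e^{-s}).
\]

Let $R$ be the largest of these radii $R_\alpha$, and put $\tau:=\tau_{\gamma,R,s}\circ f^{j-i}$. This test function is non-negative, and $\tau(\zeta(\alpha))=s$ for every $\alpha$ blocked at $(i,\gamma)$. The invariance of $\mu$ gives $\int\tau\,d\mu\leq sd^{-i}$. Example \ref{tent} and Theorem \ref{potential} (4) give $\mathcal{D}(\tau)=sd^{j-i}$. By Theorem \ref{potential} (3) and \eqref{C2},
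\[
s\,\frac{n_{i,\gamma}}{n}\leq\int\tau\,d\nu_T\leq sd^{-i}+\sqrt{sd^{-i}C_2},
\]
that is,
\[
\frac{n_{i,\gamma}}{n}\leq d^{-i}+i\,d^{-i/2}\sqrt{C_2}.
\]
By \eqref{choiceL}, at most $n/4$ points are blocked in total. Let $T_2$ be the set of points of $T_1$ which are not blocked. Then $n_2:=\#T_2\geq n/2$.

\emph{Step 4: the energy of $T$.} Let $\alpha\in T_2$. The branch $\psi_j$ maps $D(\beta,r_j)$ onto a disc $D(\alpha,R'_\alpha)$, and
\[
\mu(\mathsf{D}(\alpha,R'_\alpha))\leq d^{-j}\leq\frac1{2n}.
\]
Since $r_j\geq r/e$, the disc $D(\beta,r_je^{-\Lambda})$ meets $\Sigma$ by \eqref{position}. Hence its image $D(\alpha,R'_\alpha e^{-\Lambda})$ meets $\Sigma$, and $\rho(\alpha)<R'_\alpha e^{-\Lambda}$.

Consider the test function
\[
\tau':=\max_{\alpha\in T_2}\tau_{\alpha,R'_\alpha,\Lambda}.
\]
It equals $\Lambda$ at $\zeta(\alpha)$ for every $\alpha\in T_2$. Therefore
\[
\int\tau'\,d\nu_T\geq\frac{\Lambda n_2}{n},\qquad
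\int\tau'\,d\mu\leq\frac{\Lambda n_2}{2n},\qquad
\mathcal{D}(\tau')\leq\Lambda n_2 .
\]
Theorem \ref{potential} (3) now gives
\[
I(T)\geq\frac{\Lambda n_2}{4n^2}\geq\frac{\Lambda}{8n}.
\]
Thus $d^jI(T)\geq\Lambda/4>C_2$, which contradicts \eqref{C2}.
\end{proof}

\section{A proof of the main theorem}

The number of conjugates may drop along an orbit, so the condition $\#T'\geq N$ in Proposition \ref{key} can fail for a single Galois orbit. We deal with this first, by taking several iterates together.

For a non-preperiodic point $\alpha\in\ol K\setminus K_0^{\sep}$, let $T_m(\alpha)$ be the set of conjugates of $f^m(\alpha)$ over $K$. The group $\Aut(\ol K/K)$ is transitive on each of these sets and commutes with $f$. Hence $f^j$ maps $T_m(\alpha)$ onto $T_{m+j}(\alpha)$, with fibers of equal size. The sets $T_m(\alpha)$ are pairwise disjoint, since otherwise two of them would coincide and $\alpha$ would be preperiodic. Any finite non-empty union of them is admissible.

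\begin{lem}\label{bounded}
There is $0<\eta'\leq\eta$ such that $\hh(\beta)\geq\eta'$ for every non-preperiodic $\beta\in\ol K\setminus K_0^{\sep}$ with $[K(\beta):K]_s<N$.
\end{lem}

\begin{proof}
Choose $J$ with $d^J\geq2N^2$, and put $M:=N+J$. The sequence $\#T_m(\beta)$ is non-increasing and takes fewer than $N$ values. So it is constant on an interval $m_0\leq m\leq m_0+M$ with $m_0+M\leq NM$. Put
\[
T:=\bigcup_{m=m_0}^{m_0+N-1}T_m(\beta).
\]
Then $N\leq\#T\leq N^2$, so the integer $j$ of Proposition \ref{key} is at most $J$. By the choice of $m_0$, the map $f^j$ is injective on $T$. The proposition gives
\[
\eta\leq\hh(f^j(T))\leq d^{NM}\hh(\beta).
\]
We may therefore take $\eta':=d^{-NM}\eta$.
\end{proof}

\begin{thm}\label{MainThm}
Let $f\in K_0(z)$ be a tame map of degree $d\geq2$ which is neither isotrivial nor postcritically finite. There is $c>0$ such that
\[
\hh(\alpha)\geq\frac{c}{[K(\alpha):K]_s}
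\]
for every non-preperiodic $\alpha\in\ol K\setminus K_0^{\sep}$.
\end{thm}

\begin{proof}
We may assume that $f$ is normalized as in \S\ref{normalization}. Put $n:=\#T_0(\alpha)=[K(\alpha):K]_s$, and let $j$ satisfy $2n\leq d^j<2dn$. If $\#T_j(\alpha)\geq N$, then Proposition \ref{key} gives $\hh(f^j(\alpha))\geq\eta$. Otherwise Lemma \ref{bounded} gives $\hh(f^j(\alpha))\geq\eta'$. In both cases
\[
\hh(\alpha)=d^{-j}\hh(f^j(\alpha))\geq\frac{\eta'}{2dn}.\qedhere
\]
\end{proof}

Theorem \ref{intro p} is the case $k_0=k$. To obtain Theorem \ref{intro 0}, we take for $k_0$ a countable algebraically closed subfield of $\C$ over which the curve and the map are defined. Then $K_0^{\sep}$ is countable. By Thurston's rigidity theorem (\cite{DH93}), a non-isotrivial postcritically finite map over a complex function field is a flexible Latt\`es map. So $f$ is not postcritically finite, and Theorem \ref{MainThm} applies.

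\begin{eg}\label{sharp}
The bound has the correct order of magnitude. Fix a non-preperiodic $\beta\notin K_0^{\sep}$, and choose $\alpha_m\in f^{-m}(\beta)$. Then $\alpha_m\notin K_0^{\sep}$, the heights $\hh(\alpha_m)=d^{-m}\hh(\beta)$ tend to $0$, and
\[
[K(\alpha_m):K]\,\hh(\alpha_m)\leq[K(\beta):K]\,\hh(\beta).
\]
\end{eg}

\begin{eg}\label{necessary}
Let $p$ be odd and $K=k(t)$. If $f\in k(z)$, then $t^{1/p^m}$ has separable degree $1$ and canonical height $p^{-m}$. So Theorem \ref{intro p} fails for isotrivial maps.

Next let $f$ be the Latt\`es map induced by duplication on the $x$-coordinate of a non-isotrivial elliptic curve over $K$. It is tame and postcritically finite. Take a non-torsion point $A$ with $x(A)$ inseparable, and points $A_m$ with $p^mA_m=A$. Then $x(A_m)$ is inseparable and has separable degree $O(p^m)$, while $\hh(x(A_m))=p^{-2m}\hh(x(A))$. So the conclusion of Theorem \ref{intro p} fails for this map as well.
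\end{eg}

We finish with two consequences. The first extends the height gap in Theorem \ref{Baker} to an infinite extension, and it also covers certain separable points.

\begin{cor}
Let $f$ be as in Theorem \ref{intro p}.
\begin{enumerate}
\item The height $\hh$ has a positive lower bound on the non-preperiodic points of the perfect closure of $K$.
\item If $f\in K^p(z)$, then \eqref{Lehmer} holds for all non-preperiodic $\alpha\in K^{\sep}$ which are not $p$-th powers in $K(\alpha)$.
\end{enumerate}
\end{cor}

\begin{proof}
(1) Apply Theorem \ref{Baker} to the points of $K$, and Theorem \ref{intro p} to the others.

(2) Such a point $\alpha$ does not lie in $(K^{\sep})^p=(K^p)^{\sep}$, and its separable degree over $K^p$ is $[K(\alpha):K]$. Apply Theorem \ref{intro p} over the field $K^p$.
\end{proof}

Following \cite{JL17}, a pair $(f,\beta)$ over a field $L$ is \emph{eventually stable} if the number of irreducible factors over $L$ of the numerator of $f^m(z)-\beta$ is bounded independently of $m$.

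\begin{cor}
Let $f$ be as in Theorem \ref{MainThm}, let $L/K$ be a finite extension, and let $\beta\in L\setminus K_0^{\sep}$ be non-preperiodic. Then $(f,\beta)$ is eventually stable over $L$. More precisely, the number of factors is at most $[L:K]\hh(\beta)/c$.
\end{cor}

\begin{proof}
The numerator has degree at most $d^m$. Each of its roots $\alpha$ is non-preperiodic, lies outside $K_0^{\sep}$, and has height $d^{-m}\hh(\beta)$. By Theorem \ref{MainThm},
\[
[L(\alpha):L]\geq\frac{[K(\alpha):K]}{[L:K]}\geq\frac{c\,d^m}{[L:K]\,\hh(\beta)}.
\]
This bounds the degree of every irreducible factor from below, and the assertion follows.
\end{proof}

\end{document}
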